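\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\TS}{\overline{\operatorname{Sym}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
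\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\vect}{Vec}

\begin{document}

\title[Fusion rules and group scheme actions]{Fusion rules of equivariantizations of tensor categories by affine group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the fusion rules of the equivariantization of an arbitrary tensor category by an arbitrary affine group scheme, over an algebraically closed field of any characteristic. This extends the formula of Burciu and Natale for fusion categories and finite groups in characteristic zero. Nonreduced orbits contribute a new factor, which we identify with a truncated symmetric algebra determined by the Frobenius kernels of the inertia subgroups. As applications we obtain the fusion rules of equivariantizations of pointed tensor categories and of all finite group scheme-theoretical categories.
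\end{abstract}

\keywords{Tensor category; fusion rules; equivariantization; affine group scheme; Mackey formula}
\subjclass[2020]{18M05; 18M20; 14L15; 16T05}

\maketitle

\section{Introduction}\label{intro}

We fix an algebraically closed field $k$ of characteristic $p\geq 0$. A \emph{tensor category} is a locally finite $k$-linear abelian rigid monoidal category $\C$ with bilinear tensor product and $\End(\one)=k$ \cite{EGNO}. It need not be semisimple, and the set $\Irr(\C)$ of isomorphism classes of its simple objects may be infinite. The \emph{fusion rules} of $\C$ are the Jordan--H\"older multiplicities $[Y\ot Z:U]$, for $Y,Z,U\in\Irr(\C)$. They are the structure constants of the Grothendieck ring $\gr(\C)$.

An action of an affine group scheme $G$ on $\C$ by tensor autoequivalences produces a new tensor category, the equivariantization $\C^G$. This generality occurs in nature. Representations of a big quantum group at a root of unity arise from those of the small one by equivariantization under a reductive group \cite{AG,DEN}. In positive characteristic, nonreduced finite group schemes appear in central exact sequences \cite{BrN} and in Drinfeld doubles \cite{Ge}.

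\medbreak
Burciu and Natale \cite[Theorem 3.9]{BN} found the fusion rules of $\C^G$ when $p=0$, $\C$ is a fusion category and $G$ is a finite group, generalizing results of Witherspoon \cite{W} and Goff \cite{Go}. Burciu \cite{Bu} later proved a Mackey decomposition for finite groups acting on abelian categories, and showed that $H\mapsto\gr(\C^H)$ is a Green functor. For finite group schemes, Gelaki and Sanmarco \cite{GS1,GS2} described the simple and projective objects of group scheme-theoretical categories, among them the Drinfeld doubles; see also \cite{ArG}. To our knowledge, no general formula for the fusion rules was available for nonreduced $G$, even for the Drinfeld double.

Our main result, Theorem \ref{main}, gives the fusion rules of $\C^G$ with no restriction on $\C$, $G$ or $p$. The simple objects $S_{Y,\pi}$ of $\C^G$ are indexed by a simple object $Y$ of $\C$, up to conjugacy, and an irreducible projective representation $\pi$ of its inertia subgroup scheme $G_Y$. We prove that
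\[
[S_{Y,\pi}\ot S_{Z,\gamma}:S_{U,\delta}]
=\sum_{i}\Big[\Ind_{T_i}^{G_U}\big(\pi_{Y_i}\ot\gamma_{Z_i}\ot\tau_U(Y_i,Z_i)\ot\TS(\fe_i^*)\big):\delta\Big].
\]
Here $(Y_i,Z_i)$ runs over the pairs of conjugates of $Y$ and $Z$ modulo $G_U(k)$, and $T_i=G_U\cap G_{Y_i}\cap G_{Z_i}$. The first two factors are conjugates of $\pi$ and $\gamma$. The third is built from Hom spaces in $\C$, and equals $\Hom_\C(U,Y_i\ot Z_i)$ when $Y_i\ot Z_i$ is semisimple.

The fourth factor has no counterpart for finite groups. It arises because the scheme $G/G_Y\times G/G_Z$ can be thicker than the union of its orbits, so that the usual Mackey decomposition fails, even on the level of dimensions. Theorem \ref{excess} computes the defect in closed form. It is the truncated symmetric algebra on the dual of a representation $\fe_i$, whose class is read off from the Lie algebras of successive quotients of Frobenius kernels. We call it the \emph{excess}, by analogy with intersection theory. Other substitutes for the Mackey formula for finite group schemes can be found in \cite[\S 8]{V} and \cite[Theorem 3.6.5]{KS}.

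\medbreak
For pointed $\C$ the formula involves only group-theoretical data (Theorem \ref{pointed}). Theorem \ref{excess} also yields the fusion rules of every finite group scheme-theoretical category (Theorem \ref{gst}). The corresponding application in \cite{BN} concerns braided group-theoretical fusion categories.

We follow the strategy of \cite{BN}: first a Clifford correspondence, then an analysis of orbits on $G/G_Y\times G/G_Z$. For modules over algebras, Clifford theory with infinitesimal stabilizers goes back to Blattner \cite{Bl}, Voigt \cite{V} and Schneider \cite{Sch}. We give a short geometric proof of the categorical version that we need.

\medbreak
Section \ref{simples} classifies the simple objects of $\C^G$. Section \ref{fusion} contains the computation of the excess, the main theorem and a description of duals. The applications occupy Section \ref{applications}. The Appendix collects what we use about homogeneous spaces.

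\section{Simple equivariant objects}\label{simples}

From now on \emph{group} means affine group scheme over $k$. Subgroups are closed, and intersections, stabilizers and orbits are scheme-theoretic. We write $\rep G$ for the category of finite-dimensional representations of $G$. A subgroup $H$ has \emph{finite index} if it is the stabilizer of a $k$-point of a finite $G$-scheme. In that case $G/H$ is a finite scheme, whose base point we denote by $o$.

In this section $\C$ is any essentially small, locally finite, $k$-linear abelian category. By Takeuchi's theorem \cite[Theorem 1.9.15]{EGNO} we may identify it with the category of finite-dimensional comodules over a pointed coalgebra $C$. Thus simple objects are one-dimensional, every object is a module over the algebra $C^*$, and its subobjects are its $C^*$-submodules.

\subsection{Actions of affine group schemes}\label{actions}
For a commutative $k$-algebra $R$, let $\C_R$ be the category of $R$-modules in the ind-completion of $\C$, that is, of $R$-modules with an $R$-linear coaction of $C$. Put $X_R=R\ot X$ for $X\in\C$. Faithfully flat descent holds for the categories $\C_R$, because a coaction is a map of $R$-modules.

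An \emph{action} of $G$ on $\C$ is a family of actions of the abstract groups $G(R)$ on $\C_R$, given by $R$-linear autoequivalences $\rho^g$ and isomorphisms $\rho_2^{g,h}:\rho^g\rho^h\to\rho^{gh}$, which commute coherently with base change along all maps $R\to R'$. See \cite[\S 12]{Ga} and \cite{AG,DEN}. We normalize $\rho^1=\id$. For a finite group this is the usual notion.

The functors $\rho^g$ preserve finite generation and flatness over $R$. Indeed, $M\in\C_R$ is finitely generated over $R$ exactly when it is not a directed union of proper subobjects. Also, $\rho^g$ is exact and commutes with tensoring by $R$-modules.

An object of $\C^G$ is an object $X\in\C$ with isomorphisms $\mu^g:\rho^g(X_R)\to X_R$, $g\in G(R)$, which are compatible with base change and satisfy
\begin{equation}\label{equiv}
\mu^g\rho^g(\mu^h)=\mu^{gh}\rho_2^{g,h}.
\end{equation}
The category $\C^G$ is abelian and locally finite, and the forgetful functor to $\C$ is exact. If $\theta\in\rep G$ and $X\in\C^G$, then $\theta\ot X\in\C^G$ with the diagonal structure.

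Suppose that $G'\to G$ is a quotient map with kernel $N$, and let $G'$ act through $G$. Then $N$ acts by automorphisms on every $X\in\C^{G'}$. By descent, $\C^G$ is the full subcategory of $\C^{G'}$ on which this action is trivial. The inclusion has the right adjoint $X\mapsto X^N$.

\subsection{Induction}
Let $W$ be a finite $G$-scheme. We denote by $\C^G(W)$ the category of objects $M\in\C^G$ with a module structure $\cO(W)\ot M\to M$ which is a morphism in $\C^G$. The \emph{fibre} of $M$ at $w\in W(R)$ is $M(w)=R\ot_{\cO(W)}M$. In terms of fibres, the equivariant structure is a family of isomorphisms
\begin{equation}\label{transport}
\rho^g(M(w))\to M(gw),\qquad g\in G(R),\ w\in W(R),
\end{equation}
compatible with base change and with products in $G$. For $\C=\vect$ we get the category $\Coh^G(W)$ of equivariant coherent sheaves.

\begin{lemma}\label{descent}
Let $H\subseteq G$ have finite index. Then $M\mapsto M(o)$ is an equivalence $\C^G(G/H)\to\C^H$, and every object of $\C^G(G/H)$ is flat over $\cO(G/H)$.
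\end{lemma}

\begin{proof}
Let $R=\cO(G)$ and let $g\in G(R)$ be the universal point. For $V\in\C^H$, the object $\rho^g(V_R)$ is flat and finitely generated over $R$. By \eqref{equiv}, the isomorphisms $\rho^{gh}V\simeq\rho^g\rho^hV\simeq\rho^gV$ over $G\times H$ form a descent datum for the torsor $G\to G/H$. So $\rho^g(V_R)$ descends to an object $\wt V$ which is flat and finitely generated over $\cO(G/H)$. In particular $\wt V$ is finite-dimensional.

The isomorphisms $\rho_2^{g',g}$ commute with the descent datum, by the associativity of $\rho_2$. Hence they descend to a structure \eqref{transport} on $\wt V$, and $\wt V(o)=V$ in $\C^H$. Conversely, for $M\in\C^G(G/H)$, the isomorphism $\rho^g(M(o)_R)\to M(go)$ respects the descent data and the equivariant structures. It therefore descends to a natural isomorphism $\wt{M(o)}\to M$.
\end{proof}

Let $\Ind_H^GV\in\C^G$ be the object underlying $\wt V$. The functor $\Ind_H^G$ is exact. It is right adjoint to restriction, since
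\[
\Hom_{\C^G}(X,\wt V)=\Hom_{\C^G(G/H)}(\cO(G/H)\ot X,\wt V)=\Hom_{\C^H}(X,V).
\]
In particular induction is transitive, and for $\C=\vect$ it is the usual induction of representations. Comparing fibres in Lemma \ref{descent}, we see that it commutes with inflation along a quotient map $G'\to G$, and that
\begin{align}
\Ind_H^GV&\simeq\Ind_{tHt^{-1}}^G\rho^t(V), && t\in G(k),\ V\in\C^H,\label{conj}\\
\theta\ot\Ind_H^GV&\simeq\Ind_H^G(\theta\ot V), && \theta\in\rep G,\ V\in\C^H,\label{proj1}\\
(\Ind_H^G\theta)\ot X&\simeq\Ind_H^G(\theta\ot X), && \theta\in\rep H,\ X\in\C^G.\label{proj2}
\end{align}

\subsection{Inertia subgroups and projective representations}
Let $Y\in\Irr(\C)$. Its \emph{conjugates} are the simple objects $\rho^t(Y)$, $t\in G(k)$. Its \emph{inertia subgroup} is defined by
\[
G_Y(R)=\{g\in G(R)\mid \rho^g(Y_R)\simeq\mathcal L\ot Y\text{ for some invertible $R$-module }\mathcal L\}.
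\]

\begin{proposition}\label{inertia}
The functor $G_Y$ is a subgroup of finite index, and the $k$-points of $G/G_Y$ correspond to the conjugates of $Y$. If $g$ is the universal point of $G$, then $C^*$ acts on $\rho^g(Y_{\cO(G)})$ through an algebra map $\chi_Y:C^*\to\cO(G)$ whose image is $\cO(G/G_Y)$.
\end{proposition}

\begin{proof}
Call $M\in\C_R$ a \emph{line} if it is invertible as an $R$-module. A finitely generated flat module of constant rank one is invertible \cite[Tags 00NX, 00NZ]{St}, and $C$ remains pointed over any extension field. So $M$ is a line if and only if it is finitely generated and flat, and $K\ot_RM$ is simple in $\C_K$ for every field $K$ over $R$. It follows that the action of $G(R)$ preserves lines.

The coaction on a line is multiplication by a grouplike element of $R\ot C$. Two lines have the same grouplike element exactly when they differ by an invertible $R$-module. Hence $G$ acts on the functor $\mathfrak X$ which sends $R$ to the set of grouplike elements of $R\ot C$. We have $\mathfrak X(k)=\Irr(\C)$, and $G_Y$ is the stabilizer of $Y$.

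We view elements of $\mathfrak X(R)$ as algebra maps $C^*\to R$; these have finite-dimensional image. The orbit map $G\to\mathfrak X$ of $Y$ is such a map $\chi_Y:C^*\to\cO(G)$. Let $B$ be its image. Then $W=\Spec B$ is the subfunctor of $\mathfrak X$ consisting of the maps which vanish on $\ker\chi_Y$.

The action $G\times W\to\mathfrak X$ is an algebra map $C^*\to\cO(G)\ot B$. Its composite with the inclusion into $\cO(G)\ot\cO(G)$ is $\Delta\chi_Y$, so it vanishes on $\ker\chi_Y$. Thus $W$ is a finite $G$-scheme, $G_Y$ has finite index, and $G/G_Y$ is a closed subscheme of $W$. The inclusion $B\subseteq\cO(G)$ factors through the surjection $B\to\cO(G/G_Y)$. Therefore $B=\cO(G/G_Y)$.
\end{proof}

Let $\wt G_Y(R)$ be the set of pairs $(g,c)$, where $g\in G(R)$ and $c:\rho^g(Y_R)\to Y_R$ is an isomorphism. With the product $(g,c)(h,d)=(gh,\,c\rho^g(d)(\rho_2^{g,h})^{-1})$, it is a central extension
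\[
1\to\Gm\to\wt G_Y\to G_Y\to1.
\]
Indeed, $\wt G_Y$ is the torsor of trivializations of an invertible module on $G_Y$. The object $Y$ is tautologically $\wt G_Y$-equivariant.

A representation has \emph{weight} $n$ if $z\in\Gm$ acts on it by $z^n$. We write $\rep_Y$ for the category of representations of $\wt G_Y$ of weight $-1$. These are the projective representations of $G_Y$ that we need. For a finite group, a section $g\mapsto c^g$ identifies them with the $\wt\alpha_Y$-projective representations of \cite{BN}. If $T\subseteq G_Y$ has finite index, then $\Ind_T^{G_Y}$, applied to projective representations, means induction from the preimage of $T$ to $\wt G_Y$.

For $\pi\in\rep_Y$ the group $\Gm$ acts trivially on $\pi\ot Y$, so that $\pi\ot Y\in\C^{G_Y}$. For $X\in\C^G$ the group $\wt G_Y$ acts on $\Hom_\C(X,Y)$ by $(g,c)f=c\rho^g(f)(\mu^g)^{-1}$. We put
\[
S_{Y,\pi}=\Ind_{G_Y}^G(\pi\ot Y)\in\C^G,\qquad h_Y(X)=\Hom_\C(X,Y)^*\in\rep_Y.
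\]
The functor $\pi\mapsto S_{Y,\pi}$ is exact. The canonical map $X\to h_Y(X)\ot Y$, onto the largest quotient of $X$ which is a direct sum of copies of $Y$, is a morphism in $\C^{G_Y}$.

\subsection{Classification of simple objects}

\begin{theorem}\label{clifford}
Let $Y\in\Irr(\C)$ and $\pi\in\rep_Y$. For $Y'\in\Irr(\C)$ put $\pi_{Y'}=h_{Y'}(S_{Y,\pi})$.
\begin{enumerate}
\item[(a)] We have $\pi_Y\simeq\pi$, and $\pi_{Y'}=0$ unless $Y'$ is conjugate to $Y$. If $Y'\simeq\rho^t(Y)$, then $\pi_{Y'}$ is the conjugate of $\pi$ by $t$, the fibre of $S_{Y,\pi}$ at $Y'$ is $\pi_{Y'}\ot Y'$, and $S_{Y,\pi}\simeq S_{Y',\pi_{Y'}}$.
\item[(b)] The composition factors of $S_{Y,\pi}$ in $\C$ are the conjugates of $Y$. Each has multiplicity $m\dim\pi$, where $m$ is the dimension over $k$ of the local ring of $G/G_Y$ at $o$.
\item[(c)] Let $Y$ run over representatives of the $G(k)$-orbits in $\Irr(\C)$, and let $\pi$ run over $\Irr(\rep_Y)$. Then the objects $S_{Y,\pi}$ are the simple objects of $\C^G$, each occurring once.
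\end{enumerate}
\end{theorem}

\begin{proof}
Write $S=S_{Y,\pi}$ and $B=\cO(G/G_Y)$. The $B$-module $S$ embeds in $\cO(G)\ot_BS=\pi\ot\rho^g(Y_{\cO(G)})$. By Proposition \ref{inertia}, the algebra $C^*$ therefore acts on $S$ through the surjection $\chi_Y:C^*\to B$. Consequently,
\begin{equation}\label{key}
\text{the subobjects of $S$ in $\C$ are exactly its $B$-submodules.}
\end{equation}
In particular, the largest semisimple quotient of $S$ in $\C$ is the direct sum of its fibres $\rho^t(\pi\ot Y)$ at the $k$-points of $G/G_Y$. Together with \eqref{conj}, this gives (a). Part (b) follows from the flatness of $S$ over $B$.

By \eqref{key} and Lemma \ref{descent}, the subobjects of $S$ in $\C^G$ correspond to those of $\pi\ot Y$ in $\C^{G_Y}$, that is, to the subrepresentations of $\pi$. So the objects listed in (c) are simple, and by (a) they are pairwise nonisomorphic.

Finally, let $X\in\C^G$ be simple. Choose a simple quotient $Y$ of $X$ in $\C$ and an irreducible quotient $\pi$ of $h_Y(X)$. The surjection $X\to\pi\ot Y$ is adjoint to a nonzero morphism $X\to S_{Y,\pi}$, which must be an isomorphism. By (a) we may replace $Y$ by any of its conjugates.
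\end{proof}

\begin{remark}\label{reduced}
By \eqref{key}, a nonzero object $S_{Y,\pi}$ is semisimple in $\C$ if and only if $G/G_Y$ is reduced. This holds if $G$ is reduced, since $\cO(G/G_Y)\subseteq\cO(G)$, and it holds if $\C$ is semisimple. It fails for $\alpha_p$ acting on $\Coh(\alpha_p)$ by translations.
\end{remark}

\section{The fusion rules of $\C^G$}\label{fusion}

Suppose that $G$ acts on three categories $\cA$, $\cB$, $\C$ as in Section \ref{simples}. An \emph{equivariant pairing} is a bilinear biexact functor $\ot:\cA\times\cB\to\C$ together with natural isomorphisms $\rho^g(X\ot_RX')\simeq\rho^gX\ot_R\rho^gX'$, compatible with $\rho_2$ and with base change. It induces biexact functors $\cA^H\times\cB^H\to\C^H$ for all groups $H$ mapping to $G$.

The main example is the tensor product of a tensor category $\C$ on which $G$ acts by \emph{tensor autoequivalences}. This means that the functors $\rho^g$ and all the structure isomorphisms of the action are monoidal. Then $\C^G$ is again a tensor category.

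\subsection{The orbit filtration of a tensor product}
Let $W$ be a finite $G$-scheme. The orbits of its $k$-points are disjoint closed subschemes, and the ideal of their union is nilpotent and $G$-stable. Hence every simple object of $\Coh^G(W)$ is a sheaf on a single orbit. By Lemma \ref{descent} it is a vector bundle on that orbit. For $w\in W(k)$ define an additive map
\[
\nu_w:\gr(\Coh^G(W))\to\gr(\rep G_w),\qquad \nu_w(F)=[F(w)]\quad\text{for $F$ simple}.
\]
By Lemma \ref{descent}, the equality $\nu_w(F)=[F(w)]$ holds for every equivariant sheaf $F$ on a single orbit.

Let $H,K\subseteq G$ have finite index. Their \emph{excess} is the class
\[
\varepsilon_G(H,K)=\nu_{(o,o)}(\cO_{G/H\times G/K})\in\gr(\rep(H\cap K)).
\]
Since all the functors below are exact, we allow such classes as their arguments.

\begin{proposition}\label{orbit}
Consider an equivariant pairing and objects $M\in\cA^G(G/H)$, $M'\in\cB^G(G/K)$. Put $W=G/H\times G/K$. Then, in $\gr(\C^G(W))$,
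\[
[M\ot M']=\sum_{(u,v)}\big[\Ind_{G_u\cap G_v}^G\big(\varepsilon_G(G_u,G_v)\ot M(u)\ot M'(v)\big)\big].
\]
Here $(u,v)$ runs over representatives of the $G(k)$-orbits in $W(k)$, and each term is regarded as a module over the functions on the orbit of $(u,v)$.
\end{proposition}

\begin{proof}
The object $P=M\ot M'$ belongs to $\C^G(W)$. By right exactness, its fibre at $(u,v)\in W(k)$ is $M(u)\ot M'(v)$.

We claim that $P$ is flat over $\cO(W)$. Let $B_u$, $B_v$ be the local rings of $G/H$, $G/K$ at $u$, $v$. By flatness, the localization $M_u$ has a filtration with $\dim_k B_u$ layers, all isomorphic to $M(u)$, and similarly for $M'_v$. So $M_u\ot M'_v$ has a filtration with $\dim_k(B_u\ot B_v)$ layers, all isomorphic to its fibre. By Nakayama's lemma and a dimension count, it is free over $B_u\ot B_v$.

Thus $F\mapsto F\ot_{\cO(W)}P$ is an exact functor $\Coh^G(W)\to\C^G(W)$, and it sends $\cO_W$ to $P$. If $F$ is a sheaf on the orbit of $(u,v)$, then Lemma \ref{descent} identifies its image with $\Ind_{G_u\cap G_v}^G(F(u,v)\ot M(u)\ot M'(v))$. Applying the functor to a composition series of $\cO_W$ gives the formula.
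\end{proof}

\subsection{Computation of the excess}
Suppose that $p>0$ and that $G$ is of finite type. Let $G_r$ be its $r$th Frobenius kernel, with $G_0=1$. For a subgroup $H$ of finite index, put
\begin{equation}\label{lambda}
\lambda(G/H)=\sum_{r\geq0}\big[\Lie(G_{r+1}/G_r)\big/\Lie(H_{r+1}/H_r)\big]\in\gr(\rep H),
\end{equation}
where $H$ acts by conjugation. For general $G$, we compute $\lambda(G/H)$ in any quotient of finite type through which $G$ acts on $G/H$. By Lemma \ref{homog}, the sum is finite and does not depend on this choice. For $p=0$ we set $\lambda(G/H)=0$. Omitting restrictions from the notation, we have
\begin{equation}\label{additive}
\lambda(G/L)=\lambda(G/H)+\lambda(H/L)\qquad\text{for }L\subseteq H\subseteq G.
\end{equation}

The \emph{truncated symmetric algebra} of a representation $V$ is
\[
\TS(V)=\operatorname{Sym}(V)/(v^p\mid v\in V),
\]
with $\TS(0)=k$ in all characteristics. A subrepresentation $V'\subseteq V$ induces a filtration of $\TS(V)$ with associated graded $\TS(V')\ot\TS(V/V')$. So $[\TS(V)]$ depends only on $[V]$, and sums are sent to products.

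\begin{theorem}\label{excess}
Let $H,K\subseteq G$ have finite index, and let $L=H\cap K$. Then
\[
\fe_G(H,K):=\lambda(G/H)+\lambda(G/K)-\lambda(G/L)\in\gr(\rep L)
\]
is the class of a representation of $L$, and $\varepsilon_G(H,K)=[\TS(\fe_G(H,K)^*)]$.
\end{theorem}

\begin{proof}
By \eqref{additive} we have $\fe_G(H,K)=\lambda(G/H)-\lambda(K/L)$. Note that $K/L$ is the $K$-orbit of $o$ in $G/H$. Lemma \ref{descent}, applied to the categories $\Coh(G/K)$ and $\Coh(G/H)$, gives equivalences
\[
\Coh^H(G/K)\simeq\Coh^G(G/H\times G/K)\simeq\Coh^K(G/H).
\]
They preserve the structure sheaves, and also the fibres at the base points as representations of $L$. Hence $\varepsilon_G(H,K)$ can be computed as $\nu_o(\cO)$ in either of the outer categories.

\smallskip
\emph{Step 1: the theorem holds if $G/H$ is reduced.} In this case $G/H$ is the disjoint union of its $K$-orbits, so $\varepsilon_G(H,K)=1$. Also $K/L$ is reduced, so $\fe_G(H,K)=0$ by Lemma \ref{homog}(b). For $p=0$ all groups are reduced, and there is nothing more to prove. Assume from now on that $p>0$.

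\smallskip
\emph{Step 2: the theorem holds if $G/H$ has height at most one.} The hypothesis means that $\cO(G/H)$ is local and that $f^p=0$ for all $f$ in its maximal ideal $\fm$. The closed subscheme $K/L$ inherits this property. Let $I$ be its ideal, and consider the representation $\mathfrak n=\Tan_o(G/H)/\Tan_o(K/L)$ of $L$. By Lemma \ref{homog}(c) we have $[\mathfrak n]=\fe_G(H,K)$.

Choose $x_1,\dots,x_n\in\fm$ lifting a basis of $\fm/\fm^2$, in such a way that $x_1,\dots,x_d$ lie in $I$ and lift a basis of $(I+\fm^2)/\fm^2=\mathfrak n^*$. By Lemma \ref{homog}(c),
\[
\cO(G/H)=k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p),\qquad\dim_k\cO(K/L)=p^{n-d}.
\]
Comparing dimensions gives $I=(x_1,\dots,x_d)$. Hence $I/\fm I=\mathfrak n^*$, and the natural $L$-equivariant map $\TS(\mathfrak n^*)\to\bigoplus_jI^j/\fm I^j$ is bijective. Each $I^j/I^{j+1}$ is a $K$-equivariant sheaf on the orbit $K/L$, with fibre $I^j/\fm I^j$. Therefore $\nu_o(\cO_{G/H})=[\TS(\mathfrak n^*)]$.

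\smallskip
\emph{Step 3: transitivity.} Let $H'\supseteq H$ have finite index in $G$, and put $K'=H'\cap K$. We claim that
\begin{equation}\label{trans}
\begin{aligned}
\fe_G(H,K)&=\fe_G(H',K)+\fe_{H'}(H,K'),\\
\varepsilon_G(H,K)&=\varepsilon_G(H',K)\cdot\varepsilon_{H'}(H,K').
\end{aligned}
\end{equation}
The first equality follows from \eqref{additive}, applied to $H\subseteq H'\subseteq G$ and $L\subseteq K'\subseteq K$.

For the second, take a composition series of $\cO_{G/K}$ in $\Coh^{H'}(G/K)$ and view it as a filtration in $\Coh^H(G/K)$. Factors whose support does not contain $o$ contribute nothing to $\nu_o$. Every other factor $F$ is a vector bundle on the orbit $H'/K'$, and the classes $[F(o)]$ add up to $\varepsilon_G(H',K)$. Tensor $F$ with a composition series of $\cO_{H'/K'}$ in $\Coh^H(H'/K')$. The result is a filtration of $F$ whose layers are sheaves on single $H$-orbits. So, in $\Coh^H(G/K)$, we have $\nu_o(F)=[F(o)]\,\varepsilon_{H'}(H,K')$. Summing over $F$ proves \eqref{trans}.

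\smallskip
By \eqref{trans}, if the theorem holds for $(G,H',K)$ and $(H',H,K')$, then it holds for $(G,H,K)$. By Lemma \ref{homog}(a), the subgroup $H$ is joined to $G$ by a finite chain in which every link is covered by Step 1 or Step 2. This proves the theorem.
\end{proof}

\begin{remark}\label{heightone}
If $G$ is finite and its identity component has height one, only the term $r=0$ of \eqref{lambda} survives, and
\[
\fe_G(H,K)=[\Lie G/(\Lie H+\Lie K)].
\]
In general the contribution of a single $r$ can be negative. Take $G=\alpha_{p^2}\times\alpha_p$ with coordinates $x,y$, and let $H=\{y=0\}$, $K=\{y=x^p\}$. Then the contributions of $r=0$ and $r=1$ have dimensions $1$ and $-1$.
\end{remark}

\subsection{Multiplicity spaces}
The radical in $\C$ of an object $X\in\C^G$ need not be $G$-stable, by Remark \ref{reduced}. We therefore define the \emph{stable radical series} of $X$ as follows. Put $X^0=X$, and let $X^{j+1}$ be the largest $G$-stable subobject contained in the radical of $X^j$ in $\C$. The series decreases strictly until it reaches $0$.

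\begin{proposition}\label{layers}
In $\C^G$ we have $X^j/X^{j+1}\simeq\bigoplus_US_{U,h_U(X^j)}$, where $U$ runs over representatives of the $G(k)$-orbits in $\Irr(\C)$.
\end{proposition}

\begin{proof}
We may take $j=0$. The maps $X\to h_U(X)\ot U$ are adjoint to a morphism $\phi:X\to M=\bigoplus_US_{U,h_U(X)}$. By Theorem \ref{clifford}(a), $h_U(\phi)$ is bijective for each representative $U$. By equivariance, it is then bijective for every simple object $U$. Thus $\phi$ induces an isomorphism between the largest semisimple quotients of $X$ and $M$ in $\C$. It follows that $\phi$ is surjective and that $\ker\phi\subseteq X^1$. On the other hand, all the maps $X\to h_U(X)\ot U$ vanish on $X^1$, so $\phi$ vanishes on $X^1$ by adjunction.
\end{proof}

For the rest of this section $\C$ is a tensor category and $G$ acts by tensor autoequivalences. Let $Y,Z,U\in\Irr(\C)$, and put $L=G_Y\cap G_Z$ and $T=L\cap G_U$. The group $\widehat L=\wt G_Y\times_G\wt G_Z$ is a central extension of $L$ by $\Gm^2$, and $Y\ot Z$ is $\widehat L$-equivariant. Let $(Y\ot Z)^j$ be its stable radical series with respect to $\widehat L$, and define
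\begin{equation}\label{tau}
\tau_U(Y,Z)=\bigoplus_{j\geq0}\Hom_\C\big((Y\ot Z)^j,U\big)^*.
\end{equation}
This is a projective representation of $T$. More precisely, it is a representation of $\wt G_Y\times_G\wt G_Z\times_G\wt G_U$ of weights $(1,1,-1)$. By Proposition \ref{layers} and Theorem \ref{clifford}(b), its dimension is given in terms of the fusion rules of $\C$ by
\begin{equation}\label{dimtau}
[Y\ot Z:U]=m\dim\tau_U(Y,Z),
\end{equation}
where $m$ is the dimension over $k$ of the local ring of $L/T$ at $o$.

If $Y\ot Z$ is semisimple, then $(Y\ot Z)^1=0$. Composition of morphisms then identifies $\tau_U(Y,Z)$ with $\Hom_\C(U,Y\ot Z)$, which is the projective representation of \cite[Proposition 3.6]{BN}.

\begin{lemma}\label{induced}
Let $\theta\in\rep\widehat L$ have weights $(-1,-1)$, so that $\theta\ot Y\ot Z\in\C^L$. Then, in $\gr(\C^G)$,
\[
[\Ind_L^G(\theta\ot Y\ot Z)]=\sum_U[S_{U,\theta_U}],\qquad\theta_U=\Ind_{L\cap G_U}^{G_U}\big(\theta\ot\tau_U(Y,Z)\big),
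\]
where $U$ runs over representatives of the $L(k)$-orbits in $\Irr(\C)$.
\end{lemma}

\begin{proof}
The weights of $\theta\ot\tau_U(Y,Z)$ are $(0,0,-1)$, so $\theta_U\in\rep_U$. Apply Proposition \ref{layers} to the group $\widehat L$ and the object $Y\ot Z$, then tensor with $\theta$ and use \eqref{proj1}. The subgroup $\Gm^2$ acts trivially on all the resulting objects. Hence, in $\gr(\C^L)$,
\[
[\theta\ot Y\ot Z]=\sum_U\big[\Ind_{L\cap G_U}^L(\theta\ot\tau_U(Y,Z)\ot U)\big].
\]
Now apply $\Ind_L^G$ and use $\Ind_L^G\Ind_{L\cap G_U}^L\simeq\Ind_{G_U}^G\Ind_{L\cap G_U}^{G_U}$. By \eqref{proj2} for the group $\wt G_U$, we have $\Ind_{L\cap G_U}^{G_U}(\theta\ot\tau_U(Y,Z)\ot U)\simeq\theta_U\ot U$. The lemma follows.
\end{proof}

\subsection{The main formula}

\begin{theorem}\label{main}
Let an affine group scheme $G$ act by tensor autoequivalences on a tensor category $\C$. Let $Y,Z,U\in\Irr(\C)$, and let $\pi\in\rep_Y$, $\gamma\in\rep_Z$, $\delta\in\rep_U$ be irreducible. Choose representatives $(Y_1,Z_1),\dots,(Y_n,Z_n)$ of the $G_U(k)$-orbits on the finite set of pairs formed by a conjugate of $Y$ and a conjugate of $Z$. Put
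\[
T_i=G_U\cap G_{Y_i}\cap G_{Z_i},\qquad\fe_i=\fe_G(G_{Y_i},G_{Z_i}).
\]
Then the multiplicity of $S_{U,\delta}$ as a composition factor of $S_{Y,\pi}\ot S_{Z,\gamma}$ equals
\begin{equation}\label{formula}
\sum_{i=1}^n\Big[\Ind_{T_i}^{G_U}\big(\pi_{Y_i}\ot\gamma_{Z_i}\ot\tau_U(Y_i,Z_i)\ot\TS(\fe_i^*)\big):\delta\Big].
\end{equation}
\end{theorem}

\begin{proof}
For conjugates $Y'$ of $Y$ and $Z'$ of $Z$, put
\[
\theta(Y',Z')=\pi_{Y'}\ot\gamma_{Z'}\ot\TS(\fe_G(G_{Y'},G_{Z'})^*).
\]
Apply Proposition \ref{orbit} to $M=S_{Y,\pi}$ and $M'=S_{Z,\gamma}$. The fibres are given by Theorem \ref{clifford}(a) and the excess by Theorem \ref{excess}. We obtain
\[
[S_{Y,\pi}\ot S_{Z,\gamma}]=\sum_{(Y',Z')}\big[\Ind_{G_{Y'}\cap G_{Z'}}^G(\theta(Y',Z')\ot Y'\ot Z')\big],
\]
where the sum is over the $G(k)$-orbits of pairs. Lemma \ref{induced} expands each term as a sum over simple objects $U'$, taken modulo the stabilizer of $(Y',Z')$ in $G(k)$. Therefore
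\begin{equation}\label{triples}
[S_{Y,\pi}\ot S_{Z,\gamma}]=\sum_{(Y',Z',U')}[S_{U',\,\theta(Y',Z')_{U'}}],
\end{equation}
where the sum is over representatives of the $G(k)$-orbits of triples.

For $t\in G(k)$, the tensor functor $\rho^t$ transports the groups and representations attached to a triple to those attached to its conjugate by $t$. By Theorem \ref{clifford}(a), each term of \eqref{triples} thus depends only on the orbit of the triple. Only triples in which $U'$ is conjugate to $U$ can contribute $S_{U,\delta}$, and their orbits are represented by the triples $(Y_i,Z_i,U)$. Finally, the functor $\theta\mapsto S_{U,\theta}$ is exact, so Theorem \ref{clifford}(c) gives $[S_{U,\theta}:S_{U,\delta}]=[\theta:\delta]$. This proves \eqref{formula}.
\end{proof}

\begin{corollary}\label{special}
Keep the notation of Theorem \ref{main}.
\begin{enumerate}
\item[(a)] Suppose that $G$ is reduced (for instance, $p=0$ or $G$ is a finite group), or that $\C$ is semisimple. Then all $\fe_i$ vanish, and the series in \eqref{tau} is the ordinary radical series in $\C$.
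\item[(b)] Suppose that $G$ is a finite group scheme, and let $P(\delta)$ be the projective cover of $\delta$ in $\rep_U$. Then \eqref{formula} equals
\[
\sum_{i=1}^n\dim\Hom_{T_i}\big(P(\delta),\ \pi_{Y_i}\ot\gamma_{Z_i}\ot\tau_U(Y_i,Z_i)\ot\TS(\fe_i^*)\big).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Remark \ref{reduced}, the $G$-orbits of all simple objects are reduced, and hence so are their orbits under any subgroup. So $\fe_i=0$ by Step 1 of the proof of Theorem \ref{excess}, and the layers in Proposition \ref{layers} are semisimple in $\C$.

(b) The category $\rep_U$ consists of the comodules over a weight component of $\cO(\wt G_U)$, which is finite-dimensional. So $P(\delta)$ exists, and $[\theta:\delta]=\dim\Hom(P(\delta),\theta)$. Now use Frobenius reciprocity.
\end{proof}

If $p=0$, $G$ is finite and $\C$ is a fusion category, then $P(\delta)=\delta$, and Corollary \ref{special} is \cite[Theorem 3.9]{BN}.

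\begin{remark}
The proof of Theorem \ref{main} uses neither associativity nor rigidity. The formula therefore holds for every equivariant pairing, for instance for the action of $\C^G$ on the equivariantization of a module category. In all cases it describes composition factors; we do not determine the extensions between them.
\end{remark}

The next example shows that $\tau_U(Y,Z)$ cannot be replaced by a multiplicity space of dimension $[Y\ot Z:U]$. The need for the excess is shown in Example \ref{double}.

\begin{example}
Let $p>2$. Let $\Gamma$ be the scheme $\mathbb Z/p\times\mu_p\times\mu_p$ with the product
\[
(a,z,t)(b,w,s)=(a+b,\,zw,\,tsw^az^{-b}).
\]
The group $G=\mu_p$ acts on $\Gamma$ by $g(a,z,t)=(a,g^az,t)$, and hence on $\C=\rep\Gamma$. A representation with central character $t$ is graded by the characters $z^j$, and $\mathbb Z/p$ permutes the degrees simply transitively. So it is a direct sum of copies of a single simple object $Y$, of dimension $p$. By Remark \ref{reduced} we get $G_Y=G$, and likewise $G_{Y^*}=G$. The character $U=z$ has trivial inertia subgroup, and $[Y\ot Y^*:U]=p$. By \eqref{dimtau}, the space $\tau_U(Y,Y^*)$ has dimension one.
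\end{example}

\subsection{Duals of simple objects}
We have $G_{Y^*}=G_Y$, and $(g,c)\mapsto(g,(c^*)^{-1})$ is an isomorphism $\wt G_Y\to\wt G_{Y^*}$ which inverts $\Gm$. Through it we regard the dual of $\pi\in\rep_Y$ as an object $\pi^*$ of $\rep_{Y^*}$. The following extends \cite[Proposition 3.12]{BN}.

\begin{proposition}
For irreducible $\pi\in\rep_Y$ we have $S_{Y,\pi}^*\simeq S_{Y^*,\,\pi^*\ot\kappa}$, where $\kappa$ is the character $(\det\lambda(G/G_Y))^{p-1}$ of $G_Y$.
\end{proposition}

\begin{proof}
Put $S=S_{Y,\pi}$. By Lemma \ref{homog}(b), the socle of the local ring of $G/G_Y$ at $o$ is $\kappa^{-1}$; for $p=0$ both are trivial. The algebra $C^*$ acts on $S$ through $\cO(G/G_Y)$, so the sum of the copies of $Y$ in $S$ is the annihilator of the maximal ideal of $o$. By flatness this is $\kappa^{-1}\ot\pi\ot Y$. Hence $h_{Y^*}(S^*)=\Hom_\C(Y,S)^*\simeq\pi^*\ot\kappa$. Since $S^*$ is simple, Theorem \ref{clifford} gives the claim.
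\end{proof}

\section{Application to pointed and group scheme-theoretical categories}\label{applications}

\subsection{Equivariantizations of pointed tensor categories}
Let $\C$ be a \emph{pointed} tensor category, so that its simple objects are invertible and $\Irr(\C)$ is a group. For $y,z\in\Irr(\C)$ the object $y\ot z$ is simple, and $G_y\cap G_z\subseteq G_{yz}$. The space $\tau_x(y,z)$ is zero unless $x=yz$, and in that case it is the line $\tau_{y,z}=\Hom_\C(yz,y\ot z)$. Theorem \ref{main} therefore takes the following form, which extends \cite[Theorem 4.1]{BN}.

\begin{theorem}\label{pointed}
Let an affine group scheme $G$ act by tensor autoequivalences on a pointed tensor category. Then
\[
[S_{y,\pi}\ot S_{z,\gamma}:S_{x,\delta}]=\sum_{(u,v)}\Big[\Ind_{G_u\cap G_v}^{G_x}\big(\pi_u\ot\gamma_v\ot\tau_{u,v}\ot\TS(\fe_G(G_u,G_v)^*)\big):\delta\Big].
\]
The sum is over the $G_x(k)$-orbits of pairs $(u,v)$ such that $u$ is conjugate to $y$, $v$ is conjugate to $z$, and $uv=x$. \qed
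\end{theorem}

\begin{example}\label{double}
Let a finite group scheme $G$ act by conjugation on $\Coh(G)$, with the convolution product. Then $\Coh(G)^G$ is the representation category of the Drinfeld double of $G$ \cite{Ge}. The inertia subgroups are the centralizers, their central extensions split canonically, and the lines $\tau_{u,v}$ are trivial. If the identity component of $G$ has height one and $\mathfrak g=\Lie G$, then $\fe_G(G_u,G_v)=[\mathfrak g/(\mathfrak g^u+\mathfrak g^v)]$ by Remark \ref{heightone}.

For instance, let $p>2$ and $G=\mu_p\rtimes\{1,s\}$, where $s$ acts by inversion. The irreducible representations of $G$ are $1$, $\mathrm{sgn}$ and two-dimensional representations $V_j$, for $1\le j\le(p-1)/2$. We have $G_s=\{1,s\}$, and $S=S_{s,1}$ has dimension $p$. Here $\fe_G(G_s,G_s)=[\mathrm{sgn}]$, so the excess is $\frac{p+1}2[1]+\frac{p-1}2[\mathrm{sgn}]$. Inducing to $G$, we find
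\[
[S\ot S]=\tfrac{p+1}2\,[1]+\tfrac{p-1}2\,[\mathrm{sgn}]+p\sum_j[V_j].
\]
Without the excess, the right-hand side would have dimension $p$ instead of $p^2$. If the excess were replaced by its dimension, $\mathrm{sgn}$ would be missing.
\end{example}

\subsection{Group scheme-theoretical categories}
Let $\Gamma$ be a finite group scheme and $\omega\in Z^3(\Gamma,\Gm)$. Let $\D=\Coh(\Gamma,\omega)$ be the category of coherent sheaves on $\Gamma$, with the convolution product and associator $\omega$. A subgroup $H\subseteq\Gamma$ and a $2$-cochain $\psi$ with $d\psi=\omega|_H$ define a coalgebra $\cO(H)_\psi$ in $\D$. The \emph{group scheme-theoretical category} $\C(\Gamma,\omega,H,\psi)$ consists of the bicomodules over this coalgebra, with the cotensor product $\square$ \cite{Ge,GS2}.

We first express this in the language of Section \ref{simples}; compare \cite[Section 2]{GS2}. For $x\in\Gamma(R)$, let $\one_x\in\D_R$ be the structure sheaf of the graph of $x$. The cochain $\psi$ provides associative isomorphisms $\one_a\ot_R\one_b\simeq\one_{ab}$, for $a,b\in H(R)$. Hence $H\times H$ acts on the abelian category $\D$ by
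\[
\rho^{(a,b)}(X)=\one_a\ot_RX\ot_R\one_{b^{-1}}.
\]
For the universal point $b$ of $H$, the object underlying $\one_b$ is $\cO(H)$. So a right coaction on $X$ amounts to a coherent family of isomorphisms $X_R\to X_R\ot_R\one_b$, and similarly on the left. In this way $\C(\Gamma,\omega,H,\psi)=\D^{H\times H}$.

Let $(a,b,c)\in G=H^3$ act on three copies of $\D$ through $(a,b)$, $(b,c)$ and $(a,c)$, respectively. Then $\ot:\D\times\D\to\D$ is an equivariant pairing. The equalizer which defines the cotensor product is
\[
X\,\square\,X'=(X\ot X')^N,\qquad N=1\times H\times1.
\]

For $x\in\Gamma(k)$, the inertia subgroup of $\one_x$ in $H\times H$ is $H_x=\{(a,b)\mid ax=xb\}$. Theorem \ref{clifford} recovers the known classification \cite{GS1,GS2} of the simple objects $S_{x,\pi}$ by double cosets and projective representations of $H_x$. We now multiply them. As before, $\tau_{x,y}$ denotes the line $\Hom_\D(\one_{xy},\one_x\ot\one_y)$.

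\begin{theorem}\label{gst}
Let $S_{x,\pi}$ and $S_{y,\gamma}$ be simple objects of $\C(\Gamma,\omega,H,\psi)$. Put $A=H\cap x^{-1}Hx$ and $B=H\cap yHy^{-1}$. For $h\in H(k)$, embed $L_h=A\cap hBh^{-1}$ in $H_{xhy}$ by $b\mapsto(xbx^{-1},(hy)^{-1}bhy)$. Then
\[
[S_{x,\pi}\,\square\,S_{y,\gamma}]=\sum_{h\in A(k)\backslash H(k)/B(k)}[S_{xhy,\,\theta_h}],
\]
where
\[
\theta_h=\Ind_{L_h}^{H_{xhy}}\big(\pi\ot\gamma_{hy}\ot\tau_{x,hy}\ot\TS(\fe_H(A,hBh^{-1})^*)\big).
\]
\end{theorem}

\begin{proof}
As $G$-equivariant objects, $S_{x,\pi}$ and $S_{y,\gamma}$ are induced from $H_x\times H$ and $H\times H_y$. Let $W=G/(H_x\times H)\times G/(H\times H_y)$. The $G(k)$-orbits in $W(k)$ are represented by the points $(x,hy)$, with $h$ as in the statement. The middle projection identifies $H_x$ with $A$, $H_{hy}$ with $hBh^{-1}$, and the stabilizer of $(x,hy)$ with $L_h$. Frobenius kernels commute with direct products, so the contributions of the two outer factors of $G$ cancel in \eqref{lambda}. This gives
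\[
\fe_G(H_x\times H,\,H\times H_{hy})=\fe_H(A,hBh^{-1}).
\]
Let $\eta_h$ be the projective representation of $L_h$ which is induced in the definition of $\theta_h$. Proposition \ref{orbit} and Theorem \ref{excess} yield
\begin{equation}\label{before}
[S_{x,\pi}\ot S_{y,\gamma}]=\sum_h[\Ind_{L_h}^G(\eta_h\ot\one_{xhy})]\quad\text{in }\gr(\D^G(W)).
\end{equation}

The normal subgroup $N$ meets $H_x\times H$ trivially, so it acts freely on $W$. It acts trivially on the third copy of $\D$, so the vector space underlying an object of $\D^G(W)$ is an $N$-equivariant sheaf on $W$. By descent along the torsor $W\to W/N$, the functor $(-)^N:\D^G(W)\to\D^{H\times H}$ is exact. We may therefore apply it to \eqref{before}.

The functors $(\Ind_{L_h}^G-)^N$ and $\Ind_{L_h}^{H\times H}$ are isomorphic, because both are right adjoint to restriction along $L_h\to G\to G/N=H\times H$. Finally, transitivity of induction and \eqref{proj2} give $\Ind_{L_h}^{H\times H}(\eta_h\ot\one_{xhy})\simeq S_{xhy,\theta_h}$.
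\end{proof}

If $H$ is reduced the excess is trivial, and Theorem \ref{gst} is a double coset formula of the kind known for finite groups; see \cite{KMY}.

\section{Appendix}\label{appendix}

We use the following standard facts, for which we refer to \cite[Chapter III, \S 3]{DG} and \cite[Part I]{J}. A group $G$ acting on a finite scheme $W$ acts through a quotient of finite type. Quotient maps of groups are faithfully flat and surjective on $k$-points. For $w\in W(k)$, the orbit $G/G_w$ is a closed subscheme of $W$, and $G\to G/G_w$ is a faithfully flat $G_w$-torsor, surjective on $k$-points. Directly from the definition, if $H,K\subseteq G$ have finite index, then $H\cap K$ has finite index in $G$ and in every subgroup containing it.

Let $p>0$. A finite scheme has \emph{height at most one} if its algebra of functions is local and $f^p=0$ for all $f$ in the maximal ideal. Let $P'\subseteq P$ be groups of height at most one. The restricted Poincar\'e--Birkhoff--Witt theorem shows that
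\begin{equation}\label{pbw}
\Tan_o(P/P')=\Lie P/\Lie P',\qquad\cO(P/P')\simeq k[x_1,\dots,x_d]/(x_1^p,\dots,x_d^p),
\end{equation}
where $d=\dim(\Lie P/\Lie P')$.

\begin{lemma}\label{homog}
Let $p>0$ and let $H\subseteq G$ have finite index. Then the class $\lambda=\lambda(G/H)$ of \eqref{lambda} is well defined, and the following hold.
\begin{enumerate}
\item[(a)] There is a chain $H=H^0\subseteq\dots\subseteq H^m\subseteq G$ of subgroups of finite index such that each $H^{r+1}/H^r$ has height at most one and $G/H^m$ is reduced.
\item[(b)] The local ring of $G/H$ at $o$ has dimension $p^{\dim\lambda}$ over $k$. Its socle is the one-dimensional representation $(\det\lambda)^{1-p}$ of $H$.
\item[(c)] Suppose that $G/H$ has height at most one. Then $[\Tan_o(G/H)]=\lambda$. Moreover $\cO(G/H)=k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$ for any $x_1,\dots,x_n$ lifting a basis of the cotangent space.
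\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $G$ is of finite type. Put
\[
H^r=HG_r,\qquad W_r=H^r/H,\qquad D_r=H^{r+1}/H^r.
\]
Since $H\cap G_r=H_r$, we have $W_r=G_r/H_r$ and $D_r=(G_{r+1}/G_r)/(H_{r+1}/H_r)$, where $H$ acts on the right-hand sides by conjugation. So \eqref{pbw} applies to $D_r$, and the $r$th term of \eqref{lambda} is $[\Tan_oD_r]$. The projection $W_{r+1}\to D_r$ is flat and $H$-equivariant, and its fibre over $o$ is $W_r$.

Let $\cO_o$ be the local ring of $G/H$ at $o$. It is finite-dimensional, and it embeds in the local ring of $G$ at the identity. By Krull's intersection theorem, it embeds in $\cO(G_r)$ for large $r$. This embedding factors through the surjection $\cO_o\to\cO(W_r)$, so $\cO_o=\cO(W_r)$ for large $r$. For such $r$ the scheme $D_r$ is a point, and $H^r$ is open in $G$. Hence the sum \eqref{lambda} is finite, and (a) holds.

The algebra $\cO(W_{r+1})$ is free over $\cO(D_r)$, with fibre $\cO(W_r)$. This gives the dimension in (b). It also shows that the annihilator in $\cO(W_{r+1})$ of the maximal ideal of $\cO(D_r)$ is $\soc\cO(D_r)\ot\cO(W_r)$. Hence
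\[
\soc\cO(W_{r+1})\simeq\soc\cO(D_r)\ot\soc\cO(W_r).
\]
By \eqref{pbw}, $\soc\cO(D_r)$ is the top component of $\TS((\Tan_oD_r)^*)$, which is $(\det\Tan_oD_r)^{1-p}$. This proves (b).

For (c), let $n=\dim\Tan_o(G/H)$. The exact sequences of $H$-modules
\[
0\to\Tan_oW_r\to\Tan_oW_{r+1}\to\Tan_oD_r
\]
show that $n\le\dim\lambda$. On the other hand $k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$ maps onto $\cO(G/H)$, so $p^n\ge p^{\dim\lambda}$ by (b). Thus $n=\dim\lambda$. It follows that this surjection is bijective, and that the last map in each of the sequences is onto. This proves (c).

It remains to treat general $G$. Let $G'\to G$ be a quotient map of groups of finite type, and let $H'^r$ be the preimage of $H^r$. Then $H'^{r+1}/H'^r=D_r$, so (c) gives $\lambda(H'^{r+1}/H'^r)=[\Tan_oD_r]$. Moreover $\lambda(G'/H'^m)=0$ by (b). Now \eqref{additive}, which is evident for groups of finite type, shows that $\lambda(G'/H'^0)$ is the inflation of $\lambda(G/H)$. Any two quotients of finite type of a group are dominated by a third. Therefore $\lambda$ is well defined for every group, and (a)--(c) follow from the finite type case.
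\end{proof}

\end{document}
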